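\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Av}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\eig}{\mathrm{eig}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sharp exponents for quasi-Ramsey problems:\\ eigenvalues and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the random graph is extremal, to first order in the exponent, for two diagonal Ramsey-type problems. Both are set at the quasi-Ramsey threshold of Kang, Pach, Patel and Regts, where the degrees in a $k$-vertex subgraph are to differ from $\frac12(k-1)$ by $s=\nu\sqrt{k\ln k}$.

First, every graph on $k^{1+(1+o(1))\nu^2}$ vertices has a $k$-vertex induced subgraph whose centred adjacency matrix has an eigenvalue of modulus at least $s$. Second, in every large graph, a proportion at least $e^{-(1+o(1))s^2}$ of the $k$-vertex induced subgraphs have average degree differing from $\frac12(k-1)$ by at least $s$. The random graph shows that neither exponent can be improved. We also determine the exponent of the Ramsey number for average degree to within a factor $9/8$.
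\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

The Ramsey number $R(k)$ is the least $n$ such that every graph on $n$ vertices has a clique or an independent set of order $k$. The upper bound $4^k$ of Erd\H{o}s and Szekeres~\cite{ErSz35} was improved exponentially by Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS}, and the base has since been lowered several times; see~\cite{GNNW,LuWa,CFW}. The exponent in the lower bound $2^{k/2}$, which Erd\H{o}s~\cite{Erd47} obtained from the random graph, has never been improved. A basic question in the area is whether the random graph gives the true exponent.

The same question arises for the \emph{quasi-Ramsey} problems of Erd\H{o}s and Pach~\cite{ErPa83}, in which the induced subgraph need only be biased towards edges or towards non-edges. Kang, Pach, Patel and Regts located the bias at which these problems pass from polynomial to superpolynomial growth.

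\begin{theorem}[\cite{KPPR}]
\label{thm:KPPR}
Fix $\nu\ge0$ and $c>4/3$, and let $k$ be large. Let $N$ be least such that, for every graph $G$ on $N$ vertices, $G$ or $\overline G$ has an induced subgraph of some order $\ell\ge k$ with minimum degree at least $\frac12(\ell-1)+\nu\sqrt{(\ell-1)\ln\ell}$. Then $N=\Omega(k^{\nu^2+1})$ and $N=O(k^{c10^6\nu^2+4/3})$.
\end{theorem}

The lower bound again comes from the random graph, and again the exponents do not match. We show that the random exponent is the correct one for two versions of this problem.

\subsection{The spectral quasi-Ramsey problem}

For a graph $G=(V,E)$, let $A(x,y)$ be $1$ if $xy\in E$, be $0$ if $x=y$, and be $-1$ otherwise. Thus $\frac12A$ is the adjacency matrix centred at density $\frac12$. For $S\subseteq V$, let $A_S$ be the corresponding principal submatrix, let $\|A_S\|$ be its spectral norm, and put $Q(S)=\sum_{\{x,y\}\subseteq S}A(x,y)$. The bias of a $k$-set $S$ can be measured in three ways:
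\begin{itemize}
\item $b_{\min}(S)$ is the larger of the minimum degrees of $G[S]$ and $\overline G[S]$, minus $\frac12(k-1)$;
\item $b_{\avg}(S)=|Q(S)|/k$ is the distance of the average degree from $\frac12(k-1)$;
\item $b_{\eig}(S)=\frac12\|A_S\|$.
\end{itemize}
We have $b_{\min}\le b_{\avg}\le b_{\eig}$. Let $R^{\min}_s(k)$, $R^{\avg}_s(k)$ and $R^{\eig}_s(k)$ be the least numbers of vertices that force a set of exactly $k$ vertices with bias at least $s$ in the respective sense. Then $R^{\eig}_s(k)\le R^{\avg}_s(k)\le R^{\min}_s(k)$.

We say that $s=s(k)$ lies in the \emph{critical window} if
\[
s=\nu\sqrt{k\ln k},\qquad\text{where }\nu=\nu(k)\text{ satisfies }\Omega(1)\le\nu\le k^{o(1)}.
\]
The window covers every fixed $\nu>0$ and extends into the superpolynomial range. Our first result determines the spectral quasi-Ramsey number there.

\begin{theorem}
\label{thm:eig}
If $s$ lies in the critical window, then $R^{\eig}_s(k)=k^{1+(1+o(1))\nu^2}$.
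\end{theorem}

In other words, in this range every graph on $n$ vertices has a $k$-set with
\[
\|A_S\|\ge(2-o(1))\sqrt{k\ln(n/k)},
\]
and the constant $2$ is attained by the random graph.

\subsection{The quasi-Ramsey multiplicity problem}

Following Goodman's theorem on triangles~\cite{Goo59}, Erd\H{o}s~\cite{Erd62} conjectured that the random graph asymptotically minimises the proportion of $k$-sets that are cliques or independent sets. Thomason~\cite{Tho89} disproved this. It remains open whether the random graph gives the right exponent, that is, whether the minimum is $2^{-(1+o(1))k^2/2}$; see Conlon~\cite{Con12} for a lower bound. For average degree in the critical window, we prove that it does.

\begin{theorem}
\label{thm:count}
Let $s$ lie in the critical window and let $\eps>0$. There is a constant $C$ such that, for large $k$, every graph on $n\ge k^{C\nu^2}$ vertices has at least
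\[
e^{-(1+\eps)s^2}\binom nk
\]
sets $S$ of order $k$ with $b_{\avg}(S)\ge s$. For every $n$, some graph on $n$ vertices has at most $2e^{-s^2}\binom nk$ such sets.
\end{theorem}

Consequently, sampling vertices from a large graph and applying the union bound cannot improve the exponent in the lower bound for $R^{\avg}_s(k)$, whichever graph is sampled.

\subsection{Bound comparisons and other ranges}

The upper bound in Theorem~\ref{thm:KPPR} rests on a discrepancy theorem of Erd\H{o}s and Spencer~\cite[Theorem~7.1]{ErSp74}. It gives a set of at most $k$ vertices with $\frac12|Q(S)|\ge10^{-3}k^{3/2}\sqrt{\ln(5n/k)}$. The random graph shows that the constant cannot exceed $\frac12$. In the critical window we obtain $\sqrt2/3>0.47$, with a set of exactly $k$ vertices.

\begin{theorem}
\label{thm:avg}
If $s$ lies in the critical window, then
\[
k^{1+(1-o(1))\nu^2}\le R^{\avg}_s(k)\le k^{1+(9/8+o(1))\nu^2}.
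\]
\end{theorem}

Outside the window, we obtain the same constants provided we may choose between two orders for the subgraph.

\begin{theorem}
\label{thm:two}
Suppose that $L\to\infty$, $L=o(k)$, $\ell/k\to\infty$ and $\ln(\ell/k)=o(L)$. For every graph on at least $ke^L$ vertices, there are $m\in\{k,\ell\}$ and $m$-sets $S,S'$ with
\[
b_{\eig}(S)\ge(1-o(1))\sqrt{mL}\qquad\text{and}\qquad b_{\avg}(S')\ge\left(\tfrac{2\sqrt2}3-o(1)\right)\sqrt{mL}.
\]
\end{theorem}

For example, if $\omega(n)\to\infty$, then every graph on $n$ vertices has a nonempty set $S$ of at most $\omega(n)\ln n$ vertices with $\|A_S\|\ge(2-o(1))\sqrt{|S|\ln n}$.

\subsection{Further related work}

Kang, Long, Patel and Regts~\cite{KLPR} proved that $R^{\min}_0(k)=O(k\ln k)$. Kang, Patel and Regts~\cite{KPR} extended the threshold phenomenon to more colours and to hypergraphs. Off the diagonal, the random graph does not give the right exponent: Ma, Shen and Xie~\cite{MSX} improved on it using geometric graphs, in which cliques of one colour are suppressed at the expense of the other.

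Such geometric effects are the main obstacle in our proofs. We choose vertices one at a time, tilting the later choices towards the neighbours of the earlier ones. The tilts may also lower the edge density among the remaining candidates, by an amount comparable to the bias we seek. We show that tilting towards non-neighbours changes this density by asymptotically the same amount, so that one of the two attempts succeeds. The cancellation is in the spirit of Goodman's argument. Theorem~\ref{thm:count} requires a different tilt on each eigenspace of $A$.

Several ingredients come from elsewhere. Our process is a discrete relative of Eldan's stochastic localisation~\cite{Eld13}. The tilts in Section~\ref{sec:count} are modelled on F\"ollmer's entropy-optimal drift for a Gaussian target; see~\cite{Leh13}. The ratio $2\sqrt2/3$ is the one attained by the incremental greedy procedure of Gamarnik and Li~\cite{GaLi18} on a Gaussian random matrix. The use of unequal weights to bring a sequential procedure up to the first-moment bound resembles power allocation in sparse superposition codes~\cite{JoBa14}.

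\paragraph{Notation.}
Asymptotics are as $k\to\infty$, uniformly over graphs. Implied constants may depend on a fixed parameter $\delta$ and on the constants in the hypotheses. We write $a\lesssim b$ for $a\le k^{o(1)}b$.

We write $\Av_x$ for the uniform average over $V$, and use it to define inner products and $L^p$ norms of functions. A \emph{density} is a function $f\ge0$ with $\Av_xf(x)=1$, and $x\sim f$ means that $x$ is drawn with probability $f(x)/|V|$. A \emph{kernel} is a real function on $V^2$. We put $(Kf)(x)=\Av_yK(x,y)f(y)$, $(KK')(x,y)=\Av_zK(x,z)K'(z,y)$ and $\langle K,K'\rangle=\Av_{x,y}K(x,y)K'(x,y)$. Expressions such as $u^TAu$ have their usual, unnormalised meaning.

A function $f$ is \emph{$D$-flat} if $\|f\|_1\le1$ and $\|f\|_\infty\le e^D$. A kernel $K$ is \emph{$(D,\sigma)$-balanced} if $|\langle f,Kg\rangle|\le\sigma$ for all $D$-flat $f$ and $g$.

\paragraph{Structure of the paper.}
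Section~\ref{sec:process} defines the sampling process, and Section~\ref{sec:pair} computes the joint law of two sampled vertices. Section~\ref{sec:upper} proves Theorem~\ref{thm:two} and the upper bounds in Theorems~\ref{thm:eig} and~\ref{thm:avg}. Section~\ref{sec:count} proves the main assertion of Theorem~\ref{thm:count}. The random graph estimates are in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} lists open problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A sampling process}
\label{sec:process}

Fix $\delta>0$. Let $L\to\infty$, $D=O(L)$, $\gamma=o(1)$ and $\sigma>0$, and put $\zeta=e^{-\delta L}$. The input to the process is a family of symmetric kernels $K_{ij}$, for $1\le i<j\le k$, with the following properties.
\begin{itemize}
\item[(H1)] Each $K_{ij}$ satisfies $|K_{ij}|\le\gamma$ and is $(D,\gamma\sigma)$-balanced.
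\item[(H2)] The \emph{cost} $c_j(x)=\frac12\sum_{i<j}\Av_zK_{ij}(z,x)^2$ is at most $D-2\delta L$ for all $j$ and $x$.
\end{itemize}

We maintain densities $f_1,\dots,f_k$, called \emph{pools}, which are initially equal to $1$. A vertex $x$ is \emph{frozen} in pool $j$ if $f_j(x)>\frac12\exp(c_j(x)+\delta L)$, and is \emph{active} otherwise.

Step $t$, for $t=1,\dots,k$, is as follows. For each $j>t$, put $\Delta_{tj}(z,x)=0$ if $x$ is frozen in pool $j$, and otherwise put
\begin{equation}
\label{eq:Delta}
\Delta_{tj}(z,x)=K_{tj}(z,x)-\Av K_{tj}(z',x)-\Av K_{tj}(z,x')+\Av K_{tj}(z',x').
\end{equation}
Here the averages are over $z'\sim f_t$ and, independently, over $x'\sim f_j$ conditioned to be active. Then draw $x_t\sim f_t$, and replace $f_j(x)$ by $f_j(x)(1+\Delta_{tj}(x_t,x))$ for all $j>t$ and all $x$. We write $\Ex$ for expectation over the process.

We have $|\Delta_{tj}|\le4\gamma<1$. Also, $\Delta_{tj}(z,x)$ has mean zero over $x\sim f_j$ for each $z$, and over $z\sim f_t$ for each $x$. Hence each pool remains a positive density, and each $f_j(x)$ is a martingale. The weight of a frozen vertex never changes again. This gives three properties.
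\begin{itemize}
\item[(P1)] At all times, $f_j(x)\le\exp(c_j(x)+\delta L)\le\zeta e^D$.
\item[(P2)] Each $x_j$ is uniformly distributed.
\item[(P3)] Let $i<j$. Given $x_1,\dots,x_{i-1}$, the pair $(x_i,x_j)$ has density $f_i(z)f_j(x)(1+\Delta_{ij}(z,x))$, where the pools are taken just before step $i$.
\end{itemize}

Let $p_j$ be the probability that $x_j$ is frozen in pool $j$ when it is drawn. At any earlier time, the expected mass of the frozen vertices in pool $j$ is at most $p_j$.

\begin{lemma}
\label{lem:basic}
Let $t<j$, take the pools just before step $t$, and let $z\sim f_t$ and $x\sim f_j$ be independent.
\begin{itemize}
\item[(i)] If $M\in\{K_{tj},\Delta_{tj}\}$ and $|a|,|b|\le1$, then
\[
|\Av\, a(z)M(z,x)b(x)|\le4\gamma\sigma\bigl(\min\{\Av|a(z)|,\Av|b(x)|\}+\zeta\bigr).
\]
For $M=K_{tj}$, this holds with any two pools at any time.
\item[(ii)] The kernel $R_{tj}=\Delta_{tj}-K_{tj}$ satisfies $\Av[|R_{tj}(z,x)|\one_{x\text{ active}}]\le3\gamma\sigma$. Consequently $\Ex\,\Av|R_{tj}(z,x)|\le\gamma(3\sigma+p_j)$.
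\end{itemize}
\end{lemma}

\begin{proof}
By (P1), the functions $af_t/(\Av|a(z)|+\zeta)$ and $bf_j$ are $D$-flat. The same holds with the roles exchanged, which proves (i) for $K_{tj}$ without the factor $4$.

Next, $\Av\, a\Delta_{tj}b=4\,\Av\, a'K_{tj}b'$, where
\[
a'=\tfrac12(a-\Av a(z)),\qquad b'=\tfrac12\bigl(b-\Av[b(x)\mid x\text{ active}]\bigr)\one_{\text{active}}.
\]
These functions are bounded by $1$, and they satisfy $\Av|a'|\le\Av|a|$ and $\Av|b'|\le\Av|b|$. This proves (i).

For (ii), take any one of the last three terms of~\eqref{eq:Delta}, and multiply its absolute value by $\one_{x\text{ active}}$. The mean of the product has the form $\langle af_t,K_{tj}(bf_j)\rangle$ with $|a|,|b|\le1$, so it is at most $\gamma\sigma$. On frozen vertices, $|R_{tj}|\le\gamma$.
\end{proof}

We now bound the probability of freezing. With the pools in the $t$th summand taken just before step $t$, define
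\[
\xi_j=\sum_{t<j}\Ex\,\Av_{x\sim f_j}\Bigl(\Av_{z\sim f_t}K_{tj}(z,x)^2-\Av_zK_{tj}(z,x)^2\Bigr)_+.
\]

\begin{lemma}
\label{lem:freeze}
We have $p_j\le e^{-\Omega(L)}+(\xi_j+15k\gamma^2\sigma)/(\delta L)$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$ with $2\alpha D\le\delta L/8$, and condition on $x_j=x$. By (P3), given also $x_1,\dots,x_{t-1}$, the vertex $x_t$ has density $f_t(z)(1+\Delta_{tj}(z,x))$. Put $v_t=\Av_{z\sim f_t}\Delta_{tj}(z,x)^2$. In step $t$, the quantity $f_j(x)^\alpha$ is multiplied by a factor with conditional mean
\[
\Av_{z\sim f_t}(1+\Delta_{tj}(z,x))^{1+\alpha}\le\exp\left(\tfrac12\alpha(1+2\alpha)v_t\right).
\]
The inequality follows from Taylor's theorem, since $\Delta_{tj}$ is $o(1)$ and has mean zero. So the final value of $f_j(x)$ is such that
\[
Z=f_j(x)^\alpha\exp\Bigl(-\tfrac12\alpha(1+2\alpha)\sum_{t<j}v_t\Bigr)
\]
has mean at most $1$. If $x$ is frozen and $\sum_tv_t\le2c_j(x)+\delta L$, then
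\[
\ln Z\ge\alpha\left(\tfrac12\delta L-\ln2-2\alpha D\right)\ge\alpha\delta L/4.
\]
This event therefore has probability $e^{-\Omega(L)}$.

Now remove the conditioning. Given the history before step $t$, the vertex $x_j$ has density $f_j$. Moreover, $\Delta_{tj}^2\le K_{tj}^2+5\gamma|R_{tj}|\one_{x\text{ active}}$ pointwise. By Lemma~\ref{lem:basic}(ii),
\[
\Ex\Bigl(\sum_{t<j}v_t-2c_j(x_j)\Bigr)_+\le\xi_j+15k\gamma^2\sigma.
\]
Markov's inequality completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The law of a pair}
\label{sec:pair}

In the critical window we seek a bias of about $k^{-1/2}$ per pair. The next result gives the law of each pair to a finer precision. The term $K_{ij}$ records the direct influence of $x_i$ on $x_j$, and the sum records the influence of the earlier vertices on both.

\begin{proposition}
\label{prop:pair}
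Assume (H1) and (H2), and suppose that $\Omega(\ln k)\le L\le k^{o(1)}$ and $\gamma,\sigma\lesssim k^{-1/2}$. Then, uniformly over $i<j$ and kernels $F$ with $|F|\le1$,
\[
\Ex F(x_i,x_j)=\Bigl\langle F,\ 1+K_{ij}+\sum_{t<i}K_{ti}K_{tj}\Bigr\rangle+O\bigl(k^{-1/2-\Omega(1)}\bigr).
\]
\end{proposition}

\begin{proof}
Note that $\zeta\le k^{-\Omega(1)}$. We proceed in three stages.

\medskip\noindent\emph{Averages over the pools are stable.}
Fix $\Phi:V^3\to\mathbb R$ and indices $j_1,j_2,j_3>u$, not necessarily distinct. Let $y_r\sim f_{j_r}$ be independent. Expanding the product of the three update factors, we see that the conditional expected change of $\Av\Phi(y_1,y_2,y_3)$ in step $u$ is
\begin{equation}
\label{eq:drift}
\Av\bigl[\Phi\cdot(C_{12}+C_{13}+C_{23}+C_{123})\bigr],\quad\text{where }C_I=\Av_{w\sim f_u}\prod_{r\in I}\Delta_{uj_r}(w,y_r).
\end{equation}
The terms with $|I|=1$ vanish. Fix all but one of the variables of $C_I$, and apply Lemma~\ref{lem:basic}(i) with $b$ equal to the sign of $C_I$. This gives the second of the bounds
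\begin{equation}
\label{eq:C}
|C_I|\le(4\gamma)^{|I|},\qquad\Av|C_I|=O(\gamma^{|I|}\sigma).
\end{equation}
Summing over at most $k$ steps, at any time we have
\begin{equation}
\label{eq:stable}
\bigl|\Ex\,\Av\Phi(y_1,y_2,y_3)-\Av_{x,y,z}\Phi(x,y,z)\bigr|\lesssim k^{-1/2}\|\Phi\|_\infty.
\end{equation}
This applies in particular to functions of two variables.

\medskip\noindent\emph{Freezing is rare.}
Put $g(z,x)=K_{tj}(z,x)^2-\Av_wK_{tj}(w,x)^2$. Apply~\eqref{eq:stable} to $\Phi(z,z',x)=g(z,x)g(z',x)$ with the pools $f_t,f_t,f_j$. The uniform average of $\Phi$ is zero and $\|\Phi\|_\infty\lesssim k^{-2}$. By Cauchy--Schwarz, each summand of $\xi_j$ is $\lesssim k^{-5/4}$. Lemma~\ref{lem:freeze} gives $p_j\le k^{-\Omega(1)}$, and hence
\begin{equation}
\label{eq:R}
\Ex\,\Av|R_{tj}|\le\gamma k^{-\Omega(1)}\qquad\text{for all }t<j.
\end{equation}

\medskip\noindent\emph{The formula.}
By (P3), $\Ex F(x_i,x_j)=\Ex\,\Av F+\Ex\,\Av[F\Delta_{ij}]$, where the averages are over the pools $f_i,f_j$ just before step $i$. By~\eqref{eq:R} and~\eqref{eq:stable}, the second term is $\langle F,K_{ij}\rangle+O(k^{-1/2-\Omega(1)})$. Following the first term through the steps $t<i$, we find that it equals
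\[
\langle F,1\rangle+\sum_{t<i}\Ex\,\Av\bigl[F(x,y)\Delta_{ti}(z,x)\Delta_{tj}(z,y)\bigr],
\]
where $z\sim f_t$, $x\sim f_i$ and $y\sim f_j$ just before step $t$. It remains to show that the $t$th summand is $\langle F,K_{ti}K_{tj}\rangle+O(k^{-3/2-\Omega(1)})$.

We use the following consequence of Lemma~\ref{lem:basic}(i). Suppose that one side of the triangle $xyz$ carries a kernel $M$ as in that lemma, and that the other two sides carry kernels $U,U'$ bounded by $1$. Fixing the vertex opposite $M$, and then averaging over it, gives
\begin{equation}
\label{eq:triangle}
|\Av[M\cdot U\cdot U']|\le4\gamma\sigma(\Av|U|+\zeta).
\end{equation}

First replace $\Delta_{ti}$ by $K_{ti}$, and then replace $\Delta_{tj}$ by $K_{tj}$. For the first replacement, use~\eqref{eq:triangle} with $M=\Delta_{tj}$ and $U=R_{ti}/(5\gamma)$. For the second, use $M=K_{ti}$ and $U=R_{tj}/(5\gamma)$. By~\eqref{eq:R}, the total error is at most $\gamma^2\sigma k^{-\Omega(1)}\le k^{-3/2-\Omega(1)}$.

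We are left with the average over the pools of the fixed function
\[
\Phi(x,y,z)=F(x,y)K_{ti}(z,x)K_{tj}(z,y).
\]
Initially this average is $\langle F,K_{ti}K_{tj}\rangle$. Consider its expected change~\eqref{eq:drift} in a step $u<t$. The term containing $C_{123}$ is $O(\gamma^5\sigma)\lesssim k^{-3}$.

In each other term, $C_I$ lies on one side of the triangle. At least one of $K_{ti},K_{tj}$ lies on a different side, and we take it as $M$. We take $U$ to be the product of $C_I$ and the kernel on its side, divided by the product of their upper bounds. Then $\Av|U|=O(\sigma)$ by~\eqref{eq:C}, so~\eqref{eq:triangle} bounds the term by
\[
O\bigl(\gamma^4\sigma(\sigma+\zeta)\bigr)\le k^{-5/2-\Omega(1)}.
\]
Summing over $u<t$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Upper bounds using two opposite runs}
\label{sec:upper}

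We first check that a graph with no biased sets is balanced. Throughout, $n=|V|$.

\begin{lemma}
\label{lem:balanced}
\mbox{}
\begin{itemize}
\item[(i)] Suppose that $e^D\ge2$ and that $|\langle f,Af\rangle|\le\sigma$ for every density $f\le e^D$. Then $A$ is $(D,192\sigma)$-balanced.
\item[(ii)] Suppose that $n\ge2m$, $L\ge1$, and $b_{\avg}(S)\le\sqrt{mL}$ for every $m$-set $S$. Then $A$ is $(\ln(n/m),O(\sqrt{L/m}))$-balanced.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f,g\le e^D$ be densities. The hypothesis for $f$, $g$ and $\frac12(f+g)$ gives $|\langle f,Ag\rangle|\le3\sigma$. If $h\ge0$ is $D$-flat, then $\frac12h+c$ is a density bounded by $e^D$ for some constant $c\in[0,1]$. Hence every $D$-flat function is a linear combination of such densities, with coefficients of total absolute value at most $8$. The claim follows.

(ii) We use pipage rounding~\cite{AgSv04}. Let $p\in[0,1]^V$ have sum $m$. For either sign, the function $\pm p^TAp+p^Tp$ is convex along each direction $e_x-e_y$, because $|A(x,y)|\le1$. We can therefore move $p$ to the indicator of an $m$-set without decreasing this function. Thus $|p^TAp|\le2m\sqrt{mL}+m$. Now put $p=mf/n$ and apply (i).
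\end{proof}

\begin{proposition}
\label{prop:runs}
Let $L\to\infty$, $L=o(k)$, $n=\lceil ke^L\rceil$ and $\beta=\sqrt{L/k}$. Let $A$ be $(D,\sigma)$-balanced, where $(1-o(1))L\le D\le\ln(n/k)$. Suppose that either
\begin{itemize}
\item[(a)] $\sigma=O(\beta)$ and $\Omega(\ln k)\le L\le k^{o(1)}$, or
\item[(b)] $\sigma=o(\beta)$.
\end{itemize}
Then there are $k$-sets $S,S'$ with $b_{\eig}(S)\ge(1-o(1))\sqrt{kL}$ and $b_{\avg}(S')\ge(\frac{2\sqrt2}3-o(1))\sqrt{kL}$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$ and put $L'=(1-3\delta)L$. Take numbers $\gamma_{ij}$ with
\begin{equation}
\label{eq:gamma}
0\le\gamma_{ij}=O(\beta),\qquad\tfrac12\sum_{i<j}\gamma_{ij}^2\le L'\quad\text{for every }j.
\end{equation}
Run the process once with $K_{ij}=\gamma_{ij}A$ and once with $K_{ij}=-\gamma_{ij}A$. Both runs satisfy (H1) and (H2) with $\gamma=O(\beta)$. Writing $\Ex^+$ and $\Ex^-$ for the two expectations, we claim that
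\begin{equation}
\label{eq:difference}
\Ex^+A(x_i,x_j)-\Ex^-A(x_i,x_j)=2\gamma_{ij}+o(\beta).
\end{equation}

In case (a), apply Proposition~\ref{prop:pair} with $F=A$. The products $K_{ti}K_{tj}$ are the same in both runs, and $\langle A,A\rangle=1-1/n$. This gives~\eqref{eq:difference}.

In case (b), we have $\xi_j\le k\gamma^2/n$ and $k\gamma^2=O(L)$, so $p_j=o(1)$ by Lemma~\ref{lem:freeze}. By (P3) and Lemma~\ref{lem:basic}(ii),
\[
\Ex^\pm A(x_i,x_j)=\Ex^\pm\langle f_i,Af_j\rangle\pm\gamma_{ij}\,\Ex^\pm\Av_{z\sim f_i,\,x\sim f_j}A(z,x)^2+o(\beta).
\]
The first term has modulus at most $\sigma=o(\beta)$, and the last average is $1-o(1)$ by (P1). So~\eqref{eq:difference} holds here too.

\medskip\noindent\emph{Eigenvalues.}
Take
\[
w_i=(i+\delta k)^{-1/4},\qquad\gamma_{ij}=\sqrt{L'}\,w_iw_j.
\]
Then~\eqref{eq:gamma} holds, since $\sum_{i<j}w_i^2\le2w_j^{-2}$ for every $j$. Put
\[
W=\sum_iw_i^2=(2+o(1))\bigl(\sqrt{1+\delta}-\sqrt\delta\bigr)\sqrt k.
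\]
The random vector $u=\sum_iw_ie_{x_i}$ is supported on at most $k$ vertices. By (P1), each event $x_i=x_j$ with $i\ne j$ has probability at most $\zeta/k$. As $(\sum_iw_i)^2\le kW$, we get $\Ex^\pm u^Tu\le(1+\zeta)W$.

Let $\lambda$ be the maximum of $\|A_S\|$ over all $k$-sets. By~\eqref{eq:difference},
\begin{align*}
2\lambda(1+\zeta)W&\ge\Ex^+u^TAu-\Ex^-u^TAu\\
&=2\sqrt{L'}\sum_{i\ne j}w_i^2w_j^2+o(\beta kW)=(2+o(1))\sqrt{L'}\,W^2.
\end{align*}
Since $\delta$ is arbitrary, $\lambda\ge(2-o(1))\sqrt{kL}$.

\medskip\noindent\emph{Average degree.}
Take $\gamma_{ij}=\sqrt{2L'/(j+\delta k)}$, which satisfies~\eqref{eq:gamma}. Put $Q^*=\sum_{i<j}A(x_i,x_j)$. Summing~\eqref{eq:difference} over all pairs shows that one of the two runs has
\[
|\Ex Q^*|\ge\left(\tfrac{2\sqrt2}3-c\delta-o(1)\right)k^{3/2}\sqrt L,
\]
where $c$ is an absolute constant. It remains to turn the sequence into a $k$-set while changing the expectation by $o(\beta k^2)$.

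Let $T_j$ be the set $\{x_1,\dots,x_j\}$, and let $r_j$ be the indicator of $x_j\in T_{j-1}$. Then
\[
Q^*-Q(T_k)=\sum_{i<j}r_iA(x_i,x_j)+\sum_jr_j\sum_{z\in T_{j-1}}A(z,x_j).
\]
If $|T|\le k$, then $e^D\one_T$ is $D$-flat, and by (P1) so is $\zeta^{-1}f_j\one_T$. By (P3), each term of the first sum has expectation of modulus at most $\zeta(\sigma+4\gamma)=o(\beta)$. The $j$th term of the second sum has expectation of modulus at most $\zeta\sigma ne^{-D}=o(\beta k)$, since $ne^{-D}\le ke^{o(L)}$.

Finally, form $S'$ by adding to $T_k$ a uniformly random set of $r=k-|T_k|$ further vertices. The uniform density on $V\setminus T_k$ is $D$-flat. So, given $T_k$, the expectation of $Q(S')-Q(T_k)$ has modulus at most $r\sigma ne^{-D}+r^2\sigma$. Since $r\le k$ and $\Ex r\le\zeta k$, this contributes $o(\beta k^2)$. As $\delta$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:eig} and~\ref{thm:avg}]
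Fix $\eps>0$. Take $L=(1+\eps)\nu^2\ln k$ for Theorem~\ref{thm:eig}, and $L=(\frac98+\eps)\nu^2\ln k$ for Theorem~\ref{thm:avg}. Let $G$ have $\lceil ke^L\rceil$ vertices. If some $k$-set has $b_{\avg}\ge\sqrt{kL}\ge s$, we are done. Otherwise Lemma~\ref{lem:balanced}(ii) puts us in case (a) of Proposition~\ref{prop:runs}, which gives the required set for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $n=\lceil ke^L\rceil$. If some $\ell$-set has $b_{\avg}\ge\sqrt{\ell L}$, take $m=\ell$. Otherwise Lemma~\ref{lem:balanced}(ii), applied with $m=\ell$, puts us in case (b) of Proposition~\ref{prop:runs}, and the conclusion holds with $m=k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A counting bound using eigenspaces}
\label{sec:count}

For counting, what matters is the total cost $\sum_jc_j(x_j)$, and we minimise it on each eigenspace separately. The cost on an eigenspace will be governed by $\psi(y)=y-\ln(1+y)$, whereas the random graph corresponds to $y^2/2$. For negative $y$ we have $\psi(y)>y^2/2$, so one of the two runs may be too expensive. The next lemma shows that the sublevel sets of $\psi$ are nevertheless at least as wide as those of $y^2/2$.

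\begin{lemma}
\label{lem:width}
Let $y(z)=z+z\coth z-1$, with $y(0)=0$. For all real $z$, we have $y(z)>-1$, $|y(z)-z|\le\min\{|z|,z^2/3\}$, and
\[
y(z)-y(-z)=2z,\qquad\psi(y(z))\le z^2/2.
\]
\end{lemma}

\begin{proof}
We have $1+y(z)=ze^z/\sinh z>0$. The even function $z\coth z-1$ lies between $0$ and $\min\{|z|,z^2/3\}$. Finally,
\[
\psi(y(z))=(z\coth z-1)+\ln\frac{\sinh z}z\le\frac{z^2}3+\frac{z^2}6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:count}]
Put $L=s^2/k=\nu^2\ln k$. Fix $0<\delta\le\min\{\eps/8,1/10\}$ and put $L'=(1+4\delta)L$. Let $D$ be a constant multiple of $L$ so large that
\[
e^{D/2}\ge k^3\qquad\text{and}\qquad D/2\ge8L'/\delta^2+2\delta L.
\]
Choose $C$ so that $n\ge k^3e^D$.

Write $Q^*=\sum_{i<j}A(x_i,x_j)$. It suffices to find a random sequence $(x_1,\dots,x_k)$ with the following two properties.
\begin{itemize}
\item[(A)] $|\Ex Q^*|\ge(1+\delta/2)ks$.
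\item[(B)] With probability $1-o(k^{-1/2})$, the entries are distinct and the outcome is one whose probability is at most $n^{-k}e^{(1+7\delta)kL}$.
\end{itemize}
Indeed, $|Q^*|\le k^2$, so (A) implies that $|Q^*|\ge ks$ with probability at least $\delta s/(2k)\ge2k^{-1/2}$. By (B), at least $k^{-1/2}n^ke^{-(1+7\delta)kL}$ sequences of distinct vertices then have $|Q^*|\ge ks$. Dividing by $k!$ gives the theorem.

In both cases below, each $x_j$ has conditional density at most $e^D$. The entries are therefore distinct with probability at least $1-k^2e^D/n\ge1-1/k$.

\medskip\noindent\emph{Case 1: some density $f\le e^D$ has $|\langle f,Af\rangle|\ge L/\sqrt k$.}
Draw $r$ entries from $f$ and the other $k-r$ uniformly, all independently. Then $\Ex Q^*=q(r)$, where $q$ is a polynomial of degree at most $2$ with $q(k)=\binom k2\langle f,Af\rangle$. Let $m=\lfloor kL/(2D)\rfloor=\Theta(k)$. By Lagrange interpolation, some $r\in\{0,m,2m\}$ has
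\[
|q(r)|\ge\frac{m^2}{3k^2}|q(k)|=\Omega(k^{3/2}L).
\]
As $ks=k^{3/2}\sqrt L$, this gives (A). Every outcome has probability at most $n^{-k}e^{rD}\le n^{-k}e^{kL}$, which gives (B).

\medskip\noindent\emph{Case 2: there is no such density.}
By Lemma~\ref{lem:balanced}(i), $A$ is $(D,\sigma_0)$-balanced with $\sigma_0=192L/\sqrt k$. Write $A(x,x')=\sum_a\lambda_a\phi_a(x)\phi_a(x')$ with the $\phi_a$ orthonormal. Then
\[
\sum_a\lambda_a^2=1-1/n,\qquad\sum_a\lambda_a^2\phi_a(x)^2=1-1/n\quad\text{for every }x.
\]
We also have
\begin{equation}
\label{eq:small}
|\lambda_a|\le\sigma_0\text{ for all }a,\qquad\|Af\|_2\le\sigma_0\text{ for all $D$-flat }f.
\end{equation}
For the first bound, if $|\lambda_a|\ge k^{-1/2}$, then $\phi_a=A\phi_a/\lambda_a$ is bounded by $\sqrt k$ and so is $D$-flat. For the second, if $\|Af\|_2\ge k^{-1/2}$, then $Af/\|Af\|_2$ is $D$-flat for the same reason.

\medskip\noindent\emph{The kernels.}
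We define two runs, one for each sign. For $0\le t\le1$, put
\[
z_a=2\sqrt{kL'}\,\lambda_a,\qquad y_a=(1-\delta)\,y(\pm z_a),\qquad\theta_a(t)=\frac{y_a}{1+ty_a},
\]
and let
\[
K_i(x,x')=\frac1k\sum_a\theta_a(i/k)\,\phi_a(x)\phi_a(x').
\]
We have $|z_a|\lesssim1$ by~\eqref{eq:small}, and $1+ty_a\ge\delta$. Lemma~\ref{lem:width} gives
\[
|\theta_a|\le2|z_a|/\delta,\qquad\theta_a=\pm(1-\delta)z_a+O(z_a^2).
\]
It follows that $K_i$ has operator norm $\lesssim k^{-1}$, that
\begin{equation}
\label{eq:rows}
\Av_{x'}K_i(x,x')^2\le\frac{16L'}{\delta^2k}\quad\text{for every }x,
\end{equation}
and that
\[
K_i=\pm2(1-\delta)\sqrt{L'/k}\,A+AB_iA
\]
for some operator $B_i$ of norm $O(L)$. The rows of $A$ have $L^2$ norm at most $1$. So this representation and~\eqref{eq:small} show that, for $D$-flat $f$ and $g$,
\[
|K_i|\lesssim1,\qquad\|K_if\|_\infty\le\gamma,\qquad|\langle f,K_ig\rangle|\lesssim k^{-1},
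\]
where $\gamma=k^{-1/2+o(1)}$ does not depend on $i$ or $f$.

In each row of $K_i$, the entries of modulus greater than $\gamma$ form a proportion less than $e^{-D}$. Otherwise their signed, normalised indicator would be a $D$-flat function violating the bound on $\|K_if\|_\infty$. Let $\widetilde K_i$ be the symmetric kernel obtained by setting these entries to zero. Each row of $K_i-\widetilde K_i$ has $L^1$ norm $\lesssim e^{-D}\le k^{-6}$. Hence $\widetilde K_i$ is $(D/2,k^{-1+o(1)})$-balanced.

Run the process with $K_{ij}=\widetilde K_i$ for all $j>i$, and with $D/2$ in place of $D$. We have just checked (H1) with $\gamma,\sigma\lesssim k^{-1/2}$, and (H2) follows from~\eqref{eq:rows}. So Proposition~\ref{prop:pair} applies. In its conclusion we may write $K_i$ for $\widetilde K_i$, as this changes the right-hand side by $\lesssim k^{-5}$.

\medskip\noindent\emph{Proof of (A).}
Since $\theta_a'=-\theta_a^2$, integration by parts gives
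\begin{align}
\int_0^1\Bigl((1-t)\theta_a+\tfrac12(1-t)^2\theta_a^2\Bigr)dt&=\tfrac12y_a,\label{eq:gain}\\
\int_0^1(1-t)\theta_a^2\,dt&=\psi(y_a).\label{eq:cost}
\end{align}
The first integrand and its derivative are $\lesssim|z_a|$ in modulus. The second integrand and its derivative are $\lesssim z_a^2$ in modulus. These bounds control the errors in the Riemann sums below.

Apply Proposition~\ref{prop:pair} with $F=A$ and sum over all pairs. Using~\eqref{eq:gain} and $\sum_a|\lambda_az_a|\lesssim\sqrt k$, we get
\begin{align*}
\Ex Q^*-\binom k2\langle A,1\rangle
&=\sum_a\lambda_a\sum_{i}\left((k-i)\frac{\theta_a(i/k)}k+\binom{k-i}2\frac{\theta_a(i/k)^2}{k^2}\right)+o(k^{3/2})\\
&=\frac k2\sum_a\lambda_ay_a+o(k^{3/2}).
\end{align*}
By Lemma~\ref{lem:width}, the values of $\Ex Q^*$ in the two runs differ by
\[
(1-\delta)k\sum_a\lambda_az_a+o(k^{3/2})=(2+o(1))(1-\delta)\sqrt{1+4\delta}\;ks.
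\]
Since $(1-\delta)\sqrt{1+4\delta}>1+\delta/2$, one of the runs satisfies (A).

\medskip\noindent\emph{Proof of (B).}
This part applies to either run. The function $\psi$ is convex with $\psi(0)=0$, so Lemma~\ref{lem:width} gives $\psi(y_a)\le z_a^2/2$. By (P2), the bound $|\widetilde K_i|\le|K_i|$ and~\eqref{eq:cost},
\[
\Ex\sum_jc_j(x_j)\le\frac12\sum_a\sum_i(k-i)\frac{\theta_a(i/k)^2}{k^2}\le\left(\tfrac14+o(1)\right)\sum_az_a^2\le(1+o(1))kL'.
\]

Put $h_j=c_j-\Av_xc_j(x)$, so that $|h_j|=O(L)$. Apply Proposition~\ref{prop:pair} to a suitable multiple of $F(x,x')=h_i(x)h_j(x')$. For $i<j$ this gives
\[
\Ex\,h_i(x_i)h_j(x_j)=\langle h_i,K_ih_j\rangle+\sum_{t<i}\langle K_th_i,K_th_j\rangle+O(k^{-1/2-\Omega(1)}).
\]
The first two terms are $\lesssim k^{-1}$ in modulus, by the bound on operator norms. Hence $\sum_jc_j(x_j)$ has variance at most $k^{3/2-\Omega(1)}$. By Chebyshev's inequality, it is at most $(1+6\delta)kL$ with probability $1-o(k^{-1/2})$. By (P1), each outcome has probability at most $n^{-k}\exp(\sum_jc_j(x_j)+\delta kL)$, and (B) follows.
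\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Random graph lower bounds}
\label{sec:lower}

The matching estimates are standard applications of the argument of Erd\H{o}s~\cite{Erd47}. In $G_{n,1/2}$, Hoeffding's inequality shows that a given $k$-set has $|Q(S)|\ge ks$ with probability at most $2e^{-s^2}$. This proves the second assertion of Theorem~\ref{thm:count}.

\begin{proposition}
\label{prop:random}
If $L\to\infty$ and $n\le ke^L$, then with high probability every $k$-set in $G_{n,1/2}$ has $b_{\eig}(S)\le(1+o(1))\sqrt{kL}$.
\end{proposition}

\begin{proof}
For each $k$-set $S$, take a $(1/L)$-net of the unit sphere of $\mathbb R^S$ with at most $(3L)^k$ points. Then $(1-2/L)\|A_S\|$ is at most the maximum of $|u^TAu|$ over the net. For a unit vector $u$, Hoeffding's inequality bounds the probability that $|u^TAu|\ge\lambda$ by $2e^{-\lambda^2/4}$. Take $\lambda^2=4k(L+\ln L+3)$. As $\binom nk\le e^{k(L+1)}$, the total failure probability is at most $2(3/e^2)^k$.
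\end{proof}

Taking $L=(1-\eps)\nu^2\ln k$ for fixed $\eps>0$ gives the lower bounds in Theorems~\ref{thm:eig} and~\ref{thm:avg}. Applied to both $k$ and $\ell$, the proposition also shows that the first constant in Theorem~\ref{thm:two} is best possible.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks and open problems}
\label{sec:conclusion}

We have not determined the exponent for the original minimum degree problem, and a factor $9/8$ remains for average degree. The reason for this factor can be seen in (H2). To prove existence we must bound the cost of each vertex, whereas to count we need only bound the average cost. For eigenvalues, the weights $w_i$ make all the costs asymptotically equal, so nothing is lost. With equal weights, the tilts of least total cost place most of that cost on the later vertices.

Three questions seem natural.
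\begin{itemize}
\item For fixed $\nu>0$, are $R^{\avg}_s(k)$ and $R^{\min}_s(k)$ both equal to $k^{1+\nu^2+o(1)}$?
\item Does Theorem~\ref{thm:count} hold with $b_{\min}$ in place of $b_{\avg}$?
\item Do Theorems~\ref{thm:eig} and~\ref{thm:count} hold for all larger $s$ with $s=o(k)$? Theorem~\ref{thm:two} gives the spectral bound at one of two scales in this range, but the proof of Proposition~\ref{prop:pair} does not extend that far.
\end{itemize}

\end{document}
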